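\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spn}{\operatorname{span}}

\title{Symmetric Group Fixed Quotients by Equating $p$ Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime and let $p\leq n<2p$. The \textit{cofixed space} of $\Z_{(p)}[x_1,\ldots,x_n]$ is obtained by identifying polynomials which differ by a permutation of the variables. Pevzner proved that it is isomorphic to an ideal of the ring of symmetric polynomials, generated by an explicit regular sequence. We give a short proof which assumes only the fundamental theorem of symmetric polynomials. Set $p$ of the variables equal and reduce mod $p$. Computing the kernel of this map with monomials gives the cofixed space, and computing it with elementary symmetric polynomials gives the regular sequence.
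\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act by automorphisms on a commutative $\kk$-algebra $S$. The action can be made trivial by passing either to the subring $S^G$ of invariants or to the cofixed space $S_G$, the quotient in which each element is identified with its translates. The second is a module over the first. If $|G|$ is a unit in $\kk$, then averaging shows that $S_G\cong S^G$. Otherwise this module can be complicated, even for the symmetric group acting on a polynomial ring.

In this paper, we give a short proof of the following theorem of Pevzner \cite[Theorem 1.1]{Pevzner}, which settles the first modular cases for the symmetric group. We write $\Z_{(p)}$ for the ring of rational numbers with denominator prime to $p$, and $e_1,\ldots,e_n$ for the elementary symmetric polynomials in $x_1,\ldots,x_n$.

\begin{thm}[Main Theorem]\label{thm: main}
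Let $p$ be prime and let $n=p+i$ with $0\leq i<p$. As a module over $\Z_{(p)}[e_1,\ldots,e_n]$, the cofixed space $\Z_{(p)}[x_1,\ldots,x_n]_{\fS_n}$ is isomorphic, by way of the transfer map, to the ideal
$$J_n=\langle p,\,\, e_1e_p-e_{p+1},\,\,\ldots,\,\, e_ie_p-e_{p+i},\,\, e_{i+1},\,\,\ldots,\,\, e_{p-1}\rangle.$$
The listed generators are a regular sequence, and their degrees are congruent to $0,1,\ldots,p-1$ mod $p$.
\end{thm}

The transfer map sends $f$ to $\sum_{\sigma\in\fS_n}\sigma(f)$, and the substance of the theorem is that its image $I^{\fS_n}$ equals $J_n$. We show that both ideals are the kernel of one ring homomorphism,
$$\varphi(f)=f(\underbrace{t,\ldots,t}_{p},y_1,\ldots,y_i) \bmod p.$$
For example, when $p=3$ the generators of $J_n$ are visible as the relations among the $\varphi(e_j)$:
$$
\begin{array}{c|l|l}
n & \varphi(e_1),\ldots,\varphi(e_n) & J_n\\ \hline
3 & 0,\ \ 0,\ \ t^3 & \langle 3,\ e_1,\ e_2\rangle\\
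4 & y_1,\ \ 0,\ \ t^3,\ \ t^3y_1 & \langle 3,\ e_1e_3-e_4,\ e_2\rangle\\
5 & y_1+y_2,\ \ y_1y_2,\ \ t^3,\ \ t^3(y_1+y_2),\ \ t^3y_1y_2 & \langle 3,\ e_1e_3-e_4,\ e_2e_3-e_5\rangle.
\end{array}
$$

The proof in \cite{Pevzner} obtains $J_n\subseteq I^{\fS_n}$ by expanding the generators in monomials and examining the coefficients. It proves equality for $n=p$ using Neusel's theorem on special monomials \cite{Neusel2} and an induction on dominance order. It reaches the other $n$ by comparing heights of ideals, using Sylow subgroups, the going down theorem, and a result of Shank and Wehlau \cite{ShankWehlau}.

The closest work to ours is that of Derksen and Pevzner \cite[Theorem 2.2]{DerksenPevzner}. Working over $\F_p$ with any $n\geq p$, they express the image of the transfer as an elimination ideal, by factoring a polynomial with a $p$-fold root as $(t^p-\alpha^p)G(t)$. They refer to \cite{Pevzner} for the range $n<2p$, but Theorem \ref{thm: main} can also be deduced by carrying out their elimination and lifting to $\Z_{(p)}$. This is the shortest route that we know from the literature. It rests on two general theorems: Feshbach's description of the radical of the image of the transfer \cite{Feshbach}, and the theorem of Shank and Wehlau that this image is radical for permutation representations \cite[Theorem 6.1]{ShankWehlau}.

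Our proof replaces both theorems by one formula, equation (\ref{eq: cancel}), which says that $\varphi$ records exactly those coefficients that decide membership in $I^{\fS_n}$. It needs no radicals, varieties or heights, and it treats all $n$ in the range at once. The ideas that go into it have the following sources. The identification of the cofixed space with $I^{\fS_n}$ is \cite[Proposition 3.7]{Pevzner}, and we reprove it in the same way. Orbit sums were used to study the transfer of permutation groups by Neusel \cite{Neusel1}. The cancellation of orbits of size $p$ in (\ref{eq: cancel}) is the classical mechanism of the Brauer homomorphism for permutation modules \cite{Broue}, which Fleischmann \cite{Fleischmann} applied to transfer ideals. The factorization (\ref{eq: factor}) and the change of variables (\ref{eq: variables}) appear in other forms in \cite[\S\S2--3]{DerksenPevzner}, and \cite[\S6]{DerksenPevzner} uses a similar kernel description for $n=2p$. We use none of these results as input.

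\subsection{Organization of paper}
Section \ref{section: background} reduces membership in $I^{\fS_n}$ to a test on coefficients. Section \ref{section: proof} computes the kernel of $\varphi$ in two ways and proves Theorem \ref{thm: main}. Section \ref{section: applications}, which is not needed for the proof, recovers two known results over $\F_p$.

\section{The cofixed space and the transfer map}\label{section: background}

Let $n=p+i$ with $0\leq i<p$, and set $\kk=\Z_{(p)}$, $S=\kk[x_1,\ldots,x_n]$ and $R=S^{\fS_n}$. The only result we quote is the fundamental theorem of symmetric polynomials \cite[Ch.~IV, \S6]{Lang}: over any commutative ring, the elementary symmetric polynomials are algebraically independent and generate the algebra of symmetric polynomials. In particular, $R$ is the polynomial ring $\kk[e_1,\ldots,e_n]$.

\begin{definition}
The \textit{cofixed space} is the $R$-module $S_{\fS_n}=S/\spn_\kk\{f-\sigma(f):f\in S,\ \sigma\in\fS_n\}$. The \textit{transfer map} is the $R$-linear map $\Tr:S\to R$ given by $\Tr(f)=\sum_{\sigma\in\fS_n}\sigma(f)$. It factors through $S_{\fS_n}$, and its image is an ideal $I^{\fS_n}$ of $R$.
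\end{definition}

\begin{prop}\label{prop: test}
The transfer induces an isomorphism $S_{\fS_n}\cong I^{\fS_n}$. A symmetric polynomial $f=\sum_\alpha c_\alpha x^\alpha$ lies in $I^{\fS_n}$ if and only if
\begin{equation}\label{eq: test}
c_\alpha\in p\kk\quad\text{whenever}\quad \alpha_1=\cdots=\alpha_p.
\end{equation}
\end{prop}

\begin{proof}
Let $\lambda$ run over the weakly decreasing vectors in $\N^n$. Write $m_\lambda$ for the sum of the distinct monomials in the orbit of $x^\lambda$, and $a_\lambda$ for the order of its stabilizer. The classes of the $x^\lambda$ span $S_{\fS_n}$, and their images $\Tr(x^\lambda)=a_\lambda m_\lambda$ are linearly independent over $\kk$. This gives the isomorphism. It also shows that $f=\sum_\lambda c_\lambda m_\lambda$ lies in $I^{\fS_n}$ if and only if $c_\lambda\in a_\lambda\kk$ for all $\lambda$.

The number $a_\lambda$ is the product of the factorials of the multiplicities of the entries of $\lambda$, the entry $0$ included. It divides $n!$, and $p^2\nmid n!$ because $n<2p$. Hence $a_\lambda\kk=p\kk$ if some entry of $\lambda$ occurs at least $p$ times, and $a_\lambda\kk=\kk$ otherwise. The first case holds exactly when $\lambda$ has a rearrangement $\alpha$ with $\alpha_1=\cdots=\alpha_p$, and then $c_\alpha=c_\lambda$.
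\end{proof}

\section{Proof of Main Theorem}\label{section: proof}

Let $\varphi:R\to\F_p[t,y_1,\ldots,y_i]$ be the ring homomorphism which reduces coefficients mod $p$ and substitutes $(t,\ldots,t,y_1,\ldots,y_i)$ for $(x_1,\ldots,x_n)$.

\subsection{The kernel in terms of monomials}

\begin{prop}\label{prop: kernel is I}
The kernel of $\varphi$ is $I^{\fS_n}$.
\end{prop}

\begin{proof}
Let $f=\sum_\alpha c_\alpha x^\alpha\in R$, and sort its terms into orbits under the cycle $(1\,2\,\cdots\,p)$. Each orbit has size $1$ or $p$. The terms in one orbit become equal after the substitution, so an orbit of size $p$ contributes zero. The orbits of size $1$ are the terms with $\alpha_1=\cdots=\alpha_p$. Therefore
\begin{equation}\label{eq: cancel}
\varphi(f)=\sum_{\alpha:\ \alpha_1=\cdots=\alpha_p}(c_\alpha\bmod p)\; t^{p\alpha_1}y_1^{\alpha_{p+1}}\cdots y_i^{\alpha_{p+i}}.
\end{equation}
The monomials in this sum are distinct, so $\varphi(f)=0$ if and only if (\ref{eq: test}) holds. Now apply Proposition \ref{prop: test}.
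\end{proof}

\subsection{The kernel in terms of elementary symmetric polynomials}

Put $g_j=e_je_p-e_{p+j}$ for $1\leq j\leq i$ and $g_j=e_j$ for $i<j<p$, so that $J_n=\langle p,g_1,\ldots,g_{p-1}\rangle$. Replacing $e_{p+j}$ by $g_j$ for $1\leq j\leq i$ is an invertible change of variables, since $e_{p+j}=e_je_p-g_j$. Thus $R$ is the polynomial ring
\begin{equation}\label{eq: variables}
R=\kk[e_1,\ldots,e_i,\,e_p,\,g_1,\ldots,g_{p-1}].
\end{equation}

\begin{prop}\label{prop: kernel is J}
The kernel of $\varphi$ is $J_n$.
\end{prop}

\begin{proof}
Let $\varepsilon_1,\ldots,\varepsilon_i$ be the elementary symmetric polynomials in $y_1,\ldots,y_i$, and let $e_0=1$. Applying $\varphi$ to the coefficients of $\sum_k e_kz^k=\prod_j(1+x_jz)$ gives
\begin{equation}\label{eq: factor}
\sum_{k=0}^n\varphi(e_k)z^k=(1+tz)^p\prod_{j=1}^i(1+y_jz)=(1+t^pz^p)(1+\varepsilon_1z+\cdots+\varepsilon_iz^i).
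\end{equation}
Since $i<p$, comparing coefficients yields
$$\varphi(e_p)=t^p,\qquad \varphi(e_j)=\varepsilon_j\ \text{ and }\ \varphi(e_{p+j})=t^p\varepsilon_j\quad(1\leq j\leq i),\qquad \varphi(e_j)=0\quad(i<j<p).$$
So $\varphi$ kills $p$ and every $g_j$, and it factors through $R/J_n$. By (\ref{eq: variables}), this quotient is $\F_p[e_1,\ldots,e_i,e_p]$. Its variables map to $\varepsilon_1,\ldots,\varepsilon_i,t^p$, which are algebraically independent over $\F_p$. Hence the induced map on $R/J_n$ is injective.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Propositions \ref{prop: test}, \ref{prop: kernel is I} and \ref{prop: kernel is J} give
$$S_{\fS_n}\cong I^{\fS_n}=\ker\varphi=J_n.$$
The element $p$ is a nonzerodivisor on $R$, and by (\ref{eq: variables}) the $g_j$ are distinct variables of the polynomial ring $R/pR$. So $p,g_1,\ldots,g_{p-1}$ is a regular sequence. Finally, $p$ has degree $0$, and $g_j$ has degree $p+j$ or $j$.
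\end{proof}

\section{Applications}\label{section: applications}

\subsection{The cofixed space over $\F_p$}

The coordinates (\ref{eq: variables}) also give a quick proof of \cite[Theorem 5.1]{Pevzner}.

\begin{cor}
Let $p\leq n<2p$, and let $\widetilde{J}_n$ be the image of $J_n$ in $\widetilde{R}=\F_p[e_1,\ldots,e_n]$. Then $\F_p[x_1,\ldots,x_n]_{\fS_n}\cong\widetilde{R}/\widetilde{J}_n\oplus\widetilde{J}_n$ as $\widetilde{R}$-modules.
\end{cor}

\begin{proof}
By its definition as a quotient, the cofixed space over $\F_p$ is $S_{\fS_n}/pS_{\fS_n}\cong J_n/pJ_n$. Let $A=\kk[e_1,\ldots,e_i,e_p]$, and let $K$ be the ideal $\langle g_1,\ldots,g_{p-1}\rangle$ of $R$. By (\ref{eq: variables}), we have $R=A\oplus K$ and $J_n=pA\oplus K$ as $A$-modules, so
$$J_n/pJ_n=pA/p^2A\,\oplus\,K/pK.$$
The first summand is killed by $K$, because $K\cdot pA\subseteq pK$. It is therefore an $R$-submodule, isomorphic to $A/pA\cong\widetilde{R}/\widetilde{J}_n$. The second is an $R$-submodule because $K$ is an ideal, and it is isomorphic to $\widetilde{J}_n$ because $K\cap pR=pK$.
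\end{proof}

\subsection{The transfer map over $\F_p$}

Equation (\ref{eq: cancel}) does not require $n<2p$. This gives a direct proof of the description of the transfer ideal which \cite{DerksenPevzner} takes from the theorems of Feshbach and Shank--Wehlau.

\begin{cor}
For every $n\geq p$, a symmetric polynomial $f\in\F_p[x_1,\ldots,x_n]$ is in the image of the transfer if and only if $f(t,\ldots,t,y_1,\ldots,y_{n-p})=0$. In particular, the image is a prime ideal of $\F_p[e_1,\ldots,e_n]$.
\end{cor}

\begin{proof}
The image is spanned by the $a_\lambda m_\lambda$, hence by those $m_\lambda$ for which no entry of $\lambda$ occurs $p$ or more times. So it contains $f=\sum_\alpha c_\alpha x^\alpha$ if and only if $c_\alpha=0$ whenever $\alpha_1=\cdots=\alpha_p$. By (\ref{eq: cancel}), this is the stated condition. The image is then the kernel of a homomorphism to a domain.
\end{proof}

\end{document}
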